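\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{$C^*$-algebra}
\newcommand{\Cs}{$C^*$-algebras}
\newcommand{\mul}{{\mathcal M}(A)}
\newcommand{\cor}{{\mathcal M}(A)/A}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stable rank of multiplier algebras]{Stable rank of multiplier
and corona algebras of $\sigma$-unital $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

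\begin{abstract}
We prove that the multiplier algebra $\mul$ of a $\sigma$-unital \C\
$A$ has stable rank one if and only if $A$ has stable rank one and all
its primitive quotients are unital. This answers a question of Brown
and Pedersen. We then find all relations between the stable rank of a
simple, $\sigma$-unital, nonunital \C\ and that of its multiplier
algebra: the pairs that occur are exactly the $(m,n)$ with $1\leq
m\leq n\leq\infty$ and $n\geq 2$. In particular, for every $n\geq 2$
there is a simple $AH$ algebra of stable rank one whose multiplier and
corona algebras both have stable rank $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Rieffel defined the stable rank $\sr(A)$ of a \C\ $A$ in \cite{ri} as
a noncommutative counterpart of covering dimension. A normal space has
the same dimension as its Stone--\v{C}ech compactification, and one
would like to know how much of this survives when the compactification
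is replaced by the multiplier algebra $\mul$. The problem goes back to
\cite{ri}, which shows that $\sr(A)\leq\sr(\mul)$ always, and that
$\sr(\mul)=\infty$ if $A$ is nonzero and stable.

The first case to understand is that of stable rank one. Brown and
Pedersen proved that a $\sigma$-unital algebra $A$ with $\sr(A)=1$ has
$\sr(\mul)=1$, provided that its primitive ideal space is covered by
countably many closed sets that correspond to unital quotients
(\cite[Theorem 2.12]{bp}). They characterized the $\sigma$-unital
$CCR$ algebras with $\sr(\mul)=1$, and they asked whether their
covering condition is necessary in general, or at least for separable
or type I algebras (\cite[Section 5, Question (i)]{bp}).

Less is known about the higher values. Perera treated separable,
simple, nonunital algebras with real rank zero and stable rank one,
under the assumptions that the monoid $V(A)$ of projections is
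strictly unperforated and that $\mul$ has real rank zero. In that
class $\sr(\mul)$ is either $2$ or $\infty$ (\cite[Section 7]{id}; see
also \cite{agop}). Brown gave subhomogeneous algebras of stable rank
two whose multiplier algebras have arbitrarily large stable rank
(\cite[3.16]{br}). These have many ideals, and by the theorem of Brown
and Pedersen they have no $\sigma$-unital subhomogeneous analogue of
stable rank one. We are not aware of any earlier example, simple or
not, with $\sr(A)=1$ and $2<\sr(\mul)<\infty$.

We settle two problems. First, the question of Brown and Pedersen has
a positive answer for all $\sigma$-unital algebras: $\sr(\mul)=1$ if
and only if $\sr(A)=1$ and every primitive quotient of $A$ is unital
(Theorem~\ref{one}). Second, for any $1\leq m\leq\infty$ and $2\leq
n\leq\infty$ there is a simple, separable, nonunital $AH$ algebra $A$
with
$$\sr(A)=m,\qquad \sr(\cor)=n,\qquad \sr(\mul)=\max\{m,n\}$$
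(Theorem~\ref{main}). Together, these results determine all the pairs
$(\sr(A),\sr(\mul))$ and $(\sr(A),\sr(\cor))$ for simple,
$\sigma$-unital, nonunital algebras.

Section $1$ fixes the notation and contains two elementary lemmas. In
section $2$ we show that a single nonunital primitive quotient makes
the corona algebra infinite, and we deduce the first theorem. Section
$3$ gives a lower and an upper bound for $\sr(\cor)$ in terms of
comparison of projections in $A$. In section $4$ we construct simple
algebras for which the two bounds agree, using Euler class arguments
of the kind introduced by Villadsen (\cite{v1}, \cite{v2}).

\section{Notation and Preliminaries}

Ideals are closed and two-sided. We write $\pi:\mul\to\cor$ for the
quotient map and for its matrix amplifications. A unital \C\ is {\bf
finite} if all its isometries are unitary, and {\bf infinite}
otherwise.

Let $B$ be a unital \C. Elements of $B^n$ are regarded as columns, and
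a column is {\bf unimodular} if it is left invertible. The {\bf stable
rank} $\sr(B)$ is the least $n$ for which the unimodular columns are
dense in $B^n$, or $\infty$ if there is no such $n$. For a nonunital
algebra one uses the unitization. Stable rank does not increase on
passing to ideals or quotients, and a unital algebra of stable rank
one is finite (\cite[Sections 3 and 4]{ri}).

The monoid $V(A)$ consists of the Murray--von Neumann classes of
projections in matrix algebras over $A$. It is ordered by $[p]\leq[q]$
if $p\lesssim q$. A tracial state $\tau$ on $A$ induces an additive
map on $V(A)$ and extends to a tracial state on $\mul$; both are again
denoted by $\tau$.

Let $(p_j)$ and $(q_j)$ be two sequences of mutually orthogonal
projections in $M_r(A)$ with strictly convergent sums. Then
\begin{equation}\label{sum}
p_j\lesssim q_j\ \mbox{ for all large }j\quad\Longrightarrow\quad
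\pi\Big(\sum_j p_j\Big)\lesssim\pi\Big(\sum_j q_j\Big),
\end{equation}
because the implementing partial isometries also have a strictly
convergent sum.

Vector bundles are complex and carry Hermitian metrics. We write
$\theta_r$ for the trivial bundle of rank $r$, and $k\xi$ for the sum
of $k$ copies of $\xi$. The Euler class $e(\xi)$ is taken in rational
cohomology, with $e(0)=1$; it vanishes if $\xi$ has a nowhere
vanishing section. The hyperplane bundle on $\CP^d$ is denoted by
$\gamma$. Recall that $H^*(\CP^d)=\mathbb{Q}[c]/(c^{d+1})$, where
$c=e(\gamma)$, and that the homogeneous coordinates form a nowhere
vanishing section of $(d+1)\gamma$.

If $\xi$ has rank $r\geq 1$ over a compact metrizable space $X$, then
its endomorphisms form a \C\ $\End(\xi)$, and $V(\End(\xi))$ is the
monoid of vector bundles over $X$. By \cite{ni} (see also
\cite[Proposition 3.8]{br}), for an integer $\mu\geq 0$ we have
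\begin{equation}\label{dim}
\dim X\leq 2\mu r\quad\Longrightarrow\quad \sr(\End(\xi))\leq\mu+1 .
\end{equation}

Let $E_n(B)$ be the group generated by the elementary $n\times n$
matrices over $B$, and let $\be=(1,0,\ldots,0)^t$.

\begin{lem}\label{layers}
Let $I\subseteq L$ be ideals of a unital \C\ $B$, and let $n\geq
2$. Suppose that $\sr(B/L)=1$ and that $\be+(L/I)^n$ lies in the
closure of $E_n(B/I)\be$. Then $\sr(B/I)\leq n$. If also $\sr(I)\leq
n$, then $\sr(B)\leq n$.
\end{lem}
{\bf Proof.}
Let $x\in B^n$. As $n\geq 2$, a column with invertible first entry can
be reduced to $\be$ by elementary operations. Elementary matrices lift
from quotients. So, after an arbitrarily small perturbation of $x$,
there is $u\in E_n(B)$ with $u^{-1}x\in\be+L^n$. After a second
arbitrarily small perturbation, there is $v\in E_n(B)$ with
$(uv)^{-1}x\in\be+I^n$. In particular, $x$ is now unimodular modulo
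$I$. If $\sr(I)\leq n$, then $(uv)^{-1}x$ is a limit of unimodular
columns over $I+\mathbb{C}1$, and hence $x$ is a limit of unimodular
columns over $B$.\qed

\medskip
The next lemma is a form of R\o rdam's method of approximation through
nilpotent elements (\cite{ro1}).

\begin{lem}\label{nil}
Let $p_0,\ldots,p_N$, with $N\geq 1$, be mutually orthogonal
projections with sum $1$ in a unital \C\ $B$. Suppose that
$p_s\lesssim p_0$ and $x_s\in p_sBp_s$ for $1\leq s\leq N$. Then
$x_1+\cdots+x_N$ is a limit of invertible elements of $B$.
\end{lem}
{\bf Proof.}
The closure of the invertible group is closed under products and
contains the nilpotent elements. Choose $v_s$ with $v_s^*v_s=p_s$ and
$v_sv_s^*\leq p_0$. Then $x_s=v_s^*(v_sx_s)$ is a product of two
elements of square zero in the corner determined by $p_0+p_s$. Thus
$x_s+(1-p_0-p_s)$ is a limit of invertible elements of $B$. The
product of these $N$ elements is $x_1+\cdots+x_N$.\qed

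\section{Multiplier algebras with stable rank one}

In this section we characterize the $\sigma$-unital algebras for which
$\sr(\mul)=1$. The necessary condition comes from the following
proposition. For simple algebras its conclusion is known (see
\cite{lz}). The proof uses scaling elements in the sense of Blackadar
and Cuntz (\cite{bc}).

\begin{prop}\label{inf}
If a $\sigma$-unital \C\ $A$ has a nonunital primitive quotient, then
$\cor$ is infinite.
\end{prop}
{\bf Proof.}
Let $h\in A$ be strictly positive, and let $\rho$ be an irreducible
representation with $\rho(A)$ nonunital. Then $0$ is an accumulation
point of the spectrum of $\rho(h)$. Choose nonnegative continuous
functions $f_j$ with pairwise disjoint compact supports in
$(0,\infty)$, shrinking to $0$, such that $\rho(f_j(h))\neq 0$. The
hereditary subalgebras $B_j$ generated by the $f_j(h)$ are mutually
orthogonal. Since $h$ is strictly positive, a bounded sequence $(x_j)$
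with $x_jx_j^*\in B_j$ and $x_j^*x_j\in B_{j+1}$ has a strictly
convergent sum. So does a bounded sequence of elements $y_j\in B_j$,
and $\sum y_j\in A$ if and only if $\|y_j\|\to 0$.

We construct positive contractions $b_j,c_j\in B_j$ and elements
$x_j\in A$ such that
$$b_jc_j=c_j,\qquad \rho(c_j)\neq 0,\qquad x_j\in\overline{c_jA},
\qquad x_j^*x_j=b_{j+1}.$$
Functional calculus on $f_1(h)$ gives $b_1$ and $c_1$. Suppose that
$b_j$ and $c_j$ have been chosen. As $\rho(A)$ is prime, there is
$y\in c_jAf_{j+1}(h)$ with $\rho(y)\neq 0$. Write $y=v|y|$ in
$A^{**}$. Take continuous functions $g,g':[0,\infty)\to[0,1]$ that
vanish at $0$, with $gg'=g'$ and $g'(\|\rho(y)\|)\neq 0$. Then
$x_j=vg(|y|)$, $b_{j+1}=g(|y|)^2$ and $c_{j+1}=g'(|y|)$ are as
required.

Put $s=\pi(\sum x_j)$ and $t=(1-s^*s)^{1/2}$. We have $s^*s=\pi(\sum
b_j)$ and $b_jx_j=x_j$. Hence $(s^*s)s=s$, that is, $ts=0$. It follows
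that $u=s+t$ is an isometry. If $u$ is not unitary, we are done.

Suppose that $u$ is unitary. Then $t^2=tuu^*t=t^4$, so $s^*s$ is a
projection and $\|b_j^2-b_j\|\to 0$. Since $\|b_j\|=1$, the spectral
projection $p_j$ of $b_j$ for $(1/2,1]$ is a nonzero element of $B_j$
for all large $j$. We consider only such $j$. From $b_jx_j=x_j$ we get
$p_jx_j=x_j$. The polar decomposition of $x_jp_{j+1}$ therefore gives
$v_j\in A$ with $v_j^*v_j=p_{j+1}$ and $v_jv_j^*\leq p_j$. Let
$p=\pi(\sum p_j)$. If $v_jv_j^*\neq p_j$ for infinitely many $j$, then
$\pi(\sum v_j)$ makes $p$ equivalent to a proper subprojection of
itself. Otherwise the $p_j$ are eventually all equivalent, and
$p\lesssim\pi(\sum p_{2j})<p$ by (\ref{sum}). In both cases $p$ is an
infinite projection, and so $\cor$ is infinite.\qed

\medskip
For the converse we use \cite[Theorem 2.12(ii$'$)]{bp}, which says the
following. Let $A$ be $\sigma$-unital, and let $(I_j)$ be a sequence
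of ideals such that every primitive ideal contains some $I_j$. If
$\sr(\mathcal{M}(A/I_j))=1$ for all $j$, then $\sr(\mul)=1$. The
question of Brown and Pedersen is whether $(a)$ implies $(d)$ below.

\begin{theor}\label{one}
For a $\sigma$-unital \C\ $A$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\sr(\mul)=1$;
\item[$(b)$] $\sr(A)=1$ and $\cor$ is finite;
\item[$(c)$] $\sr(A)=1$ and every primitive quotient of $A$ is unital;
\item[$(d)$] $\sr(A)=1$ and there is a sequence $(I_j)$ of ideals such
that each $A/I_j$ is unital and every primitive ideal of $A$ contains
some $I_j$.
\end{itemize}
\end{theor}
{\bf Proof.}
Stable rank one passes to ideals and quotients, so $(a)$ implies
$(b)$. Proposition~\ref{inf} shows that $(b)$ implies $(c)$.

Assume $(c)$. Take an approximate unit $(u_j)$ with $u_{j+1}u_j=u_j$,
and let $I_j$ be the ideal generated by $(1-u_j)A$. The image of $u_j$
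is a unit for $A/I_j$. If $P$ is primitive, then $u_j+P$ converges in
norm to the unit of $A/P$, and so it is invertible for some $j$. This
forces $u_{j+1}+P=1$, whence $I_{j+1}\subseteq P$. Thus $(d)$ holds.

Under $(d)$, each $\mathcal{M}(A/I_j)=A/I_j$ has stable rank one, and
$(a)$ follows from the theorem just quoted.\qed

\section{Bounds for the stable rank of corona algebras}

Throughout this section $A$ is a \C\ with mutually orthogonal nonzero
projections $z_1,w_1,z_2,w_2,\ldots$ such that
\begin{equation}\label{std}
\sum_j(z_j+w_j)=1\ \mbox{ strictly in }\mul,\qquad
2[z_{j+1}]\leq[z_j]\ \mbox{ for all }j.
\end{equation}
We put $Z=\sum z_j$ and $z=\pi(Z)$. By (\ref{sum}) and by induction,
respectively,
\begin{equation}\label{half}
2[z]\leq[z],\qquad [z_{s+1}]+\cdots+[z_t]\leq[z_s]\quad(s<t).
\end{equation}
Both bounds depend on the number of copies of $1-z$, or of a large
subprojection of it, that are needed to dominate $z$.

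\begin{prop}\label{lower}
Let $k\geq 1$. Suppose that there is $j_0$ such that
$$[z_l]\not\leq(k-1)\big([w_{j_0}]+\cdots+[w_i]\big)\qquad\mbox{for all }
l\geq 1\mbox{ and }i\geq j_0.$$
Then $\sr(\cor)>k$.
\end{prop}
{\bf Proof.}
Write $Q=\cor$ and $w=1-z$. By (\ref{half}) there are
$s_0,\ldots,s_k\in zQz$ with $s_r^*s_r=z$ and with mutually orthogonal
ranges. The column
$$x=(w+s_1^*,s_2^*,\ldots,s_k^*)^t\in Q^k$$
is a partial isometry with range projection $P={\rm
diag}(1,z,\ldots,z)$. Its source projection $p=x^*x$ is orthogonal to
$s_0s_0^*$, so $z\lesssim 1-p$.

Suppose that $\sr(Q)\leq k$, and choose a unimodular $y\in Q^k$ with
$\|x-y\|<1$. Then $Pyx^*$ is invertible in $PM_k(Q)P$, so there is a
row $b=pbP$ with $Pyb=P$. Set $t=(1-by)(1-p)$. We have $Pyt=0$ and
$(1-p)t=1-p$. As $y$ is left invertible, $(yt)^*(yt)$ is invertible in
$(1-p)Q(1-p)$. The polar decomposition of $yt$ now gives $1-p\lesssim
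1_k-P$. Therefore $[z]\leq(k-1)[w]$.

For $k=1$ this is impossible, since $z\neq 0$. For $k>1$, put
$W=\sum_{j\geq j_0}w_j$, so that $\pi(W)=w$. There are
$T_1,\ldots,T_{k-1}\in\mul$ with $\sum_rT_r^*WT_r-Z\in A$. For some
large $l$ we get
$$\Big\|\sum_r z_lT_r^*WT_rz_l-z_l\Big\|<1.$$
Since $T_rz_l\in A$, this remains true with $W$ replaced by
$w_{j_0}+\cdots+w_i$ for some large $i$. Hence
$[z_l]\leq(k-1)([w_{j_0}]+\cdots+[w_i])$, contrary to the
hypothesis.\qed

\medskip
For the upper bound we pass through an ideal $L$ between $A$ and
$\mul$ such that $\sr(\mul/L)=1$. This technique appears in \cite{id}
and \cite{pe}, where $L/A$ is purely infinite and simple. Our ideal is
defined by a sequence of traces, and pure infiniteness is replaced by
the weaker comparison (\ref{cmp}) below.

\begin{prop}\label{upper}
Let $k\geq 1$. Suppose that $A$ has tracial states $\tau_j$, and that
the following conditions hold.
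\begin{itemize}
\item[$(a)$] $\tau_j(w_j)\to 1$.
\item[$(b)$] For every $j\geq 2$, $a\in A$ and $\eps>0$ there is a
$C^*$-subalgebra $D\subseteq w_jAw_j$, isomorphic to a full matrix
algebra, whose unit $q$ satisfies $[w_j-q]\leq[z_j]$ and
$\dist(qaq,D)<\eps$.
\item[$(c)$] If $y\in V(A)$ and $\tau_j(y)>k-1$ for some $j$, then
$[z_l]\leq y$ for some $l$.
\end{itemize}
Then $\sr(\cor)\leq k+1$ and $\sr(\mul)\leq\max\{\sr(A),k+1\}$.
\end{prop}
{\bf Proof.}
Write $\|T\|_j=\tau_j(T^*T)^{1/2}$ for $T\in\mul$, and consider the
ideal
$$L=\{T\in\mul\mid \|T\|_j\to 0\}.$$
By $(a)$ it contains every $z_i$ and $w_i$, and hence it contains
$A$. We shall verify the hypotheses of Lemma~\ref{layers} for
$A\subseteq L\subseteq\mul$ and every $n\geq k+1$. Sums indexed by $j$
will run over $j\geq 2$. Notice that any projections $q_j$ supplied by
$(b)$ satisfy
\begin{equation}\label{big}
\tau_j(q_j)\geq\tau_j(w_j)-\tau_j(z_j)\geq 2\tau_j(w_j)-1
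\longrightarrow 1.
\end{equation}

We first show that $\sr(\mul/L)=1$. Let $T\in\mul$. Applying $(b)$ to
$w_jTw_j$, we obtain matrix algebras $D_j$ with units $q_j$, and
$t_j\in D_j$ with $\|q_jTq_j-t_j\|<1/j$. The element $S=T-\sum t_j$
satisfies
$$\|S\|_j\leq\|q_jSq_j\|+2\|S\|\,\tau_j(1-q_j)^{1/2}\longrightarrow 0,$$
so $S\in L$. Also $1-\sum q_j\in L$. Write $t_j=u_j|t_j|$ with $u_j$
unitary in $D_j$. For each $\eps>0$, the element $\sum
u_j(|t_j|+\eps q_j)$ is invertible modulo $L$, and its distance from
$T$ modulo $L$ is at most $\eps$.

Next we prove that, given $a\in L_+$ and $\eps>0$, there is a
projection $g\in\cor$ such that
\begin{equation}\label{cmp}
\|g\pi(a)g\|\leq\eps^2\qquad\mbox{and}\qquad[1-g]\leq k[g].
\end{equation}
Put $a'=(a-\eps^2)_+$. By a new application of $(b)$, choose $D_j$
with unit $q_j$, and a self-adjoint $b_j\in D_j$ with
$\|q_ja'q_j-b_j\|<4^{-j}$. Let $g_j\in D_j$ be the spectral projection
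of $b_j$ for $(-\infty,4^{-j}]$, and let $r_j=q_j-g_j$. Define
$g=\pi(\sum g_j)$. Since
$$\|(a')^{1/2}g_j\|^2=\|g_ja'g_j\|\leq 2\cdot 4^{-j},$$
the series $\sum(a')^{1/2}g_j$ converges in norm to an element of
$A$. Thus $\pi(a')g=0$, which gives the first half of (\ref{cmp}).

The element $r_ja'r_j$ is invertible in $r_jAr_j$. So $r_j$ is
equivalent to a projection in the hereditary subalgebra of $\mul$
generated by $a'$. Such a projection is dominated by
$\min\{1,\eps^{-2}a\}$, and hence
$\tau_j(r_j)\leq\eps^{-2}\tau_j(a)\to 0$. By (\ref{big}),
$\tau_j(g_j)\to 1$. Comparing ranks in $D_j$, we can write, for all
large $j$,
$$k[g_j]=[r_j]+y_j,\qquad\mbox{with }y_j\in V(A)\mbox{ and }
\tau_j(y_j)>k-1.$$
By $(c)$ there are $l_j$ with $[z_{l_j}]\leq y_j$. As the classes
$[z_l]$ decrease, we may take the $l_j$ strictly increasing. Then
(\ref{half}) gives
$$[r_j+z_{l_j+1}+\cdots+z_{l_{j+1}}]\leq k[g_j]$$
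for all large $j$. By (\ref{sum}), $[\pi(\sum r_j)]+[z]\leq k[g]$, and
also $[\pi(\sum(w_j-q_j))]\leq[z]$. Therefore
\begin{align*}
[1-g]&=[z]+\Big[\pi\Big(\sum(w_j-q_j)\Big)\Big]
+\Big[\pi\Big(\sum r_j\Big)\Big]\\
&\leq 2[z]+\Big[\pi\Big(\sum r_j\Big)\Big]
\leq[z]+\Big[\pi\Big(\sum r_j\Big)\Big]\leq k[g],
\end{align*}
and (\ref{cmp}) is proved.

Finally, let $n\geq k+1$ and let $x=(1+a_1,a_2,\ldots,a_n)^t$, with all
$a_i\in L/A$. Apply (\ref{cmp}) to a positive lift of
$\sum_i(a_i^*a_i+a_ia_i^*)$. Then $\|a_ig\|\leq\eps$ and
$\|ga_i\|\leq\eps$ for all $i$. Since $n-1\geq k$, there are
$v_2,\ldots,v_n\in\cor$ with $gv_i=v_i$ and $\sum_i
v_i^*v_i=1-g$. Define a column $x'$ by
$$x'_1=1+a_1(1-g),\qquad x'_i=(1-g)a_i+\eps v_i\quad(2\leq i\leq n).$$
Each entry of $x'$ is within $2\eps$ of the corresponding entry of
$x$, and
$$x'_1-\eps^{-1}a_1\sum_{i=2}^n v_i^*x'_i=1.$$
Thus $x'\in E_n(\cor)\be$, and Lemma~\ref{layers} applies.\qed

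\section{Stable rank of multiplier and corona algebras of simple $AH$
algebras}

Fix $1\leq m\leq\infty$ and $2\leq n\leq\infty$. We shall construct an
inductive limit $A$ of algebras
$$A_i=\End(\xi_i)\oplus\End(\eta_i)\oplus M_{r(i,1)}\oplus\cdots\oplus
M_{r(i,i)},$$
where $\xi_i$ and $\eta_i$ are bundles over finite complexes $X_i$ and
$Y_i$.

The three kinds of summands have separate tasks. The matrix summands
produce the traces $\tau_j$. The bundles $\eta_i$ follow Villadsen's
construction in \cite{v2} and determine $\sr(A)$. The bundles $\xi_i$
determine $\sr(\cor)$. They carry an Euler class obstruction that is
present for $k-1$ copies of a projection and absent for $k$ copies, as
in R\o rdam's examples of nonstable algebras with a stable matrix
algebra (\cite{ro2}). Here the obstruction has to persist for the
arbitrarily small projections $z_l$, and it has to be compatible with
stable rank one. We achieve both by twisting coordinate projections
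and point evaluations by one common line bundle at each step.

Put $\mu_i=m-1$ if $m<\infty$, and $\mu_i=i$ otherwise. Put
$\kappa_i=n-2$ if $n<\infty$, and $\kappa_i=i$ otherwise. Choose
integers $1\leq\sigma(i)\leq i$ so that $\sigma$ takes every positive
integer value infinitely often.

Let $X_1$ and $Y_1$ be points, let $\xi_1$ and $\eta_1$ have rank one,
and let $r(1,1)=1$. Given the data at stage $i$, choose $R_i$ such
that $\xi_i$ embeds in $\theta_{R_i}$, and set
$$s_i=R_i\,r(i,\sigma(i)),\qquad N_i=s_i+2(\kappa_is_i+1),$$
$$K_i=2^i(\rank\xi_i+\rank\eta_i).$$
Let $B_i$ be the closed unit ball of $\mathbb{C}^{\mu_i\rank\eta_i}$
if $i=1$ or $m=\infty$, and a point otherwise. Define
\begin{align*}
X_{i+1}&=X_i^{N_i}\times\CP^{\kappa_is_i},&
\xi_{i+1}&=\big((\xi_i^{\times N_i}\oplus\theta_{s_i})\otimes\gamma\big)
\oplus\theta_1,\\
Y_{i+1}&=Y_i\times B_i\times\CP^{\mu_ir(i,1)},&
\eta_{i+1}&=\eta_i\oplus(\theta_{r(i,1)}\otimes\gamma).
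\end{align*}
Here $\gamma$ is pulled back from the last factor, $\eta_i$ is pulled
back from $Y_i$, and $\xi_i^{\times N_i}$ is the sum of the pullbacks
of $\xi_i$ along the coordinate projections
$\pr_1,\ldots,\pr_{N_i}:X_{i+1}\to X_i$. With the convention
$r(i,i+1)=1$, let
$$r(i+1,j)=K_i\,r(i,j)+\rank\xi_i+\rank\eta_i\qquad(1\leq j\leq i+1).$$

Choose points $x_l\in X_l$ so that, for each $i$, the images of the
$x_l$ with $l\geq i$ under the composites of the maps $\pr_1$ are
dense in $X_i$. This is possible because these maps are onto and there
are only countably many basic open sets to visit. Choose $y_l\in Y_l$
in the same way, using the projections $Y_{l+1}\to Y_l$. The
connecting map $A_i\to A_{i+1}$ sends $(f,g,a_1,\ldots,a_i)$ to
$(f',g',a'_1,\ldots,a'_{i+1})$, where
\begin{align*}
f'&=\Big(\big(f\circ\pr_1\oplus\cdots\oplus f\circ\pr_{N_i}\oplus
a_{\sigma(i)}^{\oplus R_i}\big)\otimes 1_{\gamma}\Big)\oplus 0,\\
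g'&=g\oplus(a_1\otimes 1_{\gamma}),\\
a'_j&=a_j^{\oplus K_i}\oplus f(x_i)\oplus g(y_i)\qquad(1\leq j\leq i+1),
\end{align*}
and where $a_{i+1}$ stands for $0\in M_1$.

These maps are injective, and we regard the $A_i$ as subalgebras of
their limit $A$. Thus an element of $A_i$ has a $\xi$-component, an
$\eta$-component and $l$ matrix components at every stage $l\geq
i$. Let $d_i$ be the unit of $A_i$. Then
$$d_{i+1}=d_i+z_{i+1}+w_{i+1},$$
where $z_{i+1}$ is the projection onto the summand $\theta_1$ of
$\xi_{i+1}$, and $w_{i+1}$ is a projection of rank $K_i$ in the last
matrix summand of $A_{i+1}$. We also put $z_1=(1,0,0)$ and
$w_1=(0,1,1)$ in $A_1=\mathbb{C}^3$. The algebra $A$ is a separable,
nonunital $AH$ algebra with approximate unit $(d_i)$.

Let $h_i\in V(A_{i+1})$ be the class of the line bundle $\gamma$ over
$X_{i+1}$. The $\xi$-component of $z_i$ at stage $i+1$ has class
$N_ih_i$, and $(\kappa_is_i+1)\gamma$ has a nowhere vanishing
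section. Hence, in $V(A_{i+1})$,
\begin{equation}\label{key}
[z_{i+1}]\leq(\kappa_is_i+1)h_i\qquad\mbox{and}\qquad
s_ih_i+2[z_{i+1}]\leq[z_i].
\end{equation}
In particular, $A$ satisfies (\ref{std}).

\begin{lem}\label{simple}
Every nonzero element of $A_i$ is full in $A_l$ for all large
$l$. Consequently, $A$ is simple.
\end{lem}
{\bf Proof.}
A nonzero $j$-th matrix component stays nonzero, and it produces a
nonzero $\xi$-component after any step $l$ with $\sigma(l)=j$. So we
may assume that the $\xi$-component or the $\eta$-component is
nonzero. By the choice of the points, at some stage $l$ one of these
components is nonzero at $x_l$ or at $y_l$, respectively. All matrix
components are then nonzero at stage $l+1$. From stage $l+2$ on, the
$\xi$-component and the $\eta$-component vanish nowhere, and so from
stage $l+3$ on all matrix components are nonzero as well. This proves
the first assertion. The second follows because a nonzero ideal of $A$
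has nonzero intersection with some $A_i$.\qed

\begin{prop}\label{srA}
The stable rank of $A$ is $m$.
\end{prop}
{\bf Proof.}
We first show that $\sr(A)\leq m$ when $m$ is finite. For $l\geq 2$ we
have $\dim Y_l=2(m-1)\rank\eta_l$. By (\ref{dim}), every summand of
$$A_l+\mathbb{C}1=A_l\oplus\mathbb{C}(1-d_l)$$
other than $\End(\xi_l)$ has stable rank at most $m$. Consider a
column of length $m$ over $A_i+\mathbb{C}1$, where $i\geq 2$. Let $a$
be its first entry, and let $f_l$ be the component of $a$ in
$\End(\xi_l)$. It suffices to show that, after an arbitrarily small
perturbation of $a$, some $f_l$ with $l\geq i$ is a limit of
invertible elements of $\End(\xi_l)$.

We may assume that $f_i$ is not invertible. Then neither is $|f_i|$,
as $\End(\xi_i)$ is finite. Replace $f_i=v|f_i|$ by
$v(|f_i|-\eps)_+$. The perturbed element $a$ satisfies $ab=0$, where
$b=(\eps-|f_i|)_+$ is a nonzero element of $A_i$. By
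Lemma~\ref{simple}, at some stage $l\geq i$ all matrix components of
$b$ are nonzero. Hence the $\sigma(l)$-th matrix component $\alpha$ of
$a$ at that stage is singular. If $\lambda$ is the scalar part of $a$,
then
$$f_{l+1}=\Big(\big(f_l\circ\pr_1\oplus\cdots\oplus f_l\circ\pr_{N_l}
\oplus\alpha^{\oplus R_l}\big)\otimes 1_{\gamma}\Big)\oplus\lambda.$$
Up to multiplication by constant unitaries on both sides,
$\alpha^{\oplus R_l}$ is the direct sum of the zero endomorphism of
$\theta_{R_l}$ and a constant matrix. That matrix and $\lambda$ are
limits of invertibles. Each $\pr_s^*\xi_l$ embeds in $\theta_{R_l}$,
so Lemma~\ref{nil} shows that the same holds for
$f_l\circ\pr_1\oplus\cdots\oplus f_l\circ\pr_{N_l}\oplus
0_{\theta_{R_l}}$. Thus $f_{l+1}$ is a limit of invertibles, as
required.

For the lower bound we use the argument of \cite{v2}. We may assume
that $m>1$. Let $i=1$ if $m$ is finite, and let $i$ be arbitrary
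otherwise. Put $\mu=\mu_i$ and $r=\rank\eta_i$. It is enough to prove
that $\sr(A)>\mu$.

Fix $y\in Y_i$, identify the fibre of $\eta_i$ at $y$ with
$\mathbb{C}^r$, and fix a unit vector $v_0$ in it. There is a column
$g\in\End(\eta_{i+1})^{\mu}\subseteq A_{i+1}^{\mu}$ such that, at
every point $(y,\zeta,t)\in Y_{i+1}$ lying over $y$,
$$gv_0=\zeta\in B_i\subseteq(\mathbb{C}^r)^{\mu}.$$
Indeed, this prescribes a column of operators of rank at most one on a
closed subset of $Y_{i+1}$, which we may extend. Suppose that
$\sr(A)\leq\mu$. Then for some $l>i$ there is a unimodular column over
$A_l+\mathbb{C}1$ at distance less than $1$ from $g$. Let $g'$ be its
component in $\End(\eta_l)^{\mu}$.

Restrict to the subset of $Y_l$ on which the $Y_i$-coordinate is $y$
and the coordinates in $B_{i+1},\ldots,B_{l-1}$ are held fixed. This
subset is $B_i\times P$, where
$$P=\prod_{t=i}^{l-1}\CP^{\mu_tr(t,1)}.$$
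On it $\eta_l=\theta_r\oplus\nu$, with
$\nu=\bigoplus_t r(t,1)\gamma_t$, where $\gamma_t$ comes from the
$t$-th factor of $P$. As $\mu\leq\mu_t$ for $t\geq i$, we have
$e(\mu\nu)\neq 0$. Now $g'v_0$ is a nowhere vanishing section of
$\theta_{r\mu}\oplus\mu\nu$, at distance less than $1$ from the
section $gv_0=(\zeta,0)$. Over $\partial B_i\times P$, the linear
homotopy between these sections vanishes nowhere. Hence the relative
Euler class of $(\zeta,0)$ in $H^*(B_i\times P,\partial B_i\times P)$
is zero. But that class is the cross product of a generator of
$H^{2r\mu}(B_i,\partial B_i)$ with $e(\mu\nu)$, which is nonzero. This
is a contradiction.\qed

\medskip
We now check the hypotheses of the two propositions of section $3$.

\begin{lem}\label{obs}
Let $k$ be an integer with $1\leq k<n$, and let $j_0=k+1$. Then
$[z_l]\not\leq(k-1)([w_{j_0}]+\cdots+[w_i])$ in $V(A)$, for all $l\geq
1$ and $i\geq j_0$.
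\end{lem}
{\bf Proof.}
Note that $\kappa_i\geq k-1$ for $i\geq j_0$. Let
$\omega_i\subseteq\xi_i$ be the range of the $\xi$-component of
$w_{j_0}+\cdots+w_i$ at stage $i$. Then $\omega_{j_0}=0$, and
$$\omega_{i+1}\cong(\omega_i^{\times N_i}\oplus\theta_{t_i})\otimes\gamma
\qquad\mbox{for some }0\leq t_i\leq s_i.$$
We claim that $e((k-1)\omega_i)\neq 0$ for all $i\geq j_0$. This is
clear for $i=j_0$. Let $c=e(\gamma)\in H^2(X_{i+1})$. The kernel of
restriction to $X_i^{N_i}\times\{{\rm pt}\}$ is the ideal generated by
$c$, so
$$e((k-1)\omega_{i+1})=c^{(k-1)t_i}\big(e((k-1)\omega_i)^{\times N_i}
+c\beta\big)$$
for some class $\beta$. Since $(k-1)t_i\leq\kappa_is_i$, the K\"unneth
formula shows that this is nonzero whenever $e((k-1)\omega_i)$ is. The
claim follows by induction.

Suppose that $[z_l]\leq(k-1)([w_{j_0}]+\cdots+[w_i])$ in $V(A)$. After
increasing $i$, we may assume that $i\geq l$ and that the inequality
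holds in $V(A_i)$. By (\ref{key}), $[z_i]\leq[z_l]$ in
$V(A_i)$. Taking $\xi$-components, we find that $\theta_1$ embeds in
$(k-1)\omega_i$, which contradicts the claim.\qed

\begin{lem}\label{traces}
If $n<\infty$, then $A$ satisfies the hypotheses of
Proposition~\ref{upper} with $k=n-1$.
\end{lem}
{\bf Proof.}
For $j\leq i$, let $\tr_{i,j}$ be the tracial state of $A_i$ given by
the $j$-th matrix summand. The two point evaluations occupy a fraction
at most $2^{-i}$ of each matrix summand of $A_{i+1}$. Hence
$$|\tr_{i+1,j}(a)-\tr_{i,j}(a)|\leq 2^{-i}\qquad(a\in A_i,\ 0\leq a\leq 1).$$
So $\tau_j=\lim_i\tr_{i,j}$ defines a trace of norm at most one on
$A$, and $|\tau_j(a)-\tr_{i,j}(a)|\leq 2^{1-i}$ for such $a$. Taking
$a=d_i$, we see that $\tau_j$ is a state.

$(a)$. We have $\tr_{j,j}(w_j)\geq 1-2^{1-j}$, and so
$\tau_j(w_j)\geq 1-2^{2-j}$.

$(b)$. Fix $j\geq 2$. For $l\geq j$ define a projection $q^{(l)}$ in
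the $j$-th matrix summand of $A_l$ by
$$q^{(j)}=w_j,\qquad q^{(l+1)}=(q^{(l)})^{\oplus K_l}\oplus 0\oplus 0.$$
Then $q^{(l+1)}\leq q^{(l)}$ in $A$. Since $j\neq 1$, the difference
$q^{(l)}-q^{(l+1)}$ is just the $\xi$-component of $q^{(l)}$ at stage
$l+1$. Its range lies in $\theta_{s_l}\otimes\gamma$, so its class is
at most $s_lh_l$. By (\ref{key}) and induction on $l$,
$$[w_j-q^{(l)}]+[z_l]\leq[z_j].$$
Given $a\in A$ and $\eps>0$, choose $l\geq j$ with
$\dist(a,A_l)<\eps$. Then $D=q^{(l)}A_lq^{(l)}$ has the required
properties.

$(c)$. Here $\kappa_l=k-1$ for all $l$. Suppose that $\tau_j(y)>k-1$,
and represent $y$ by a projection $p$ in a matrix algebra over some
$A_i$. Choose $l\geq i$ with $\sigma(l)=j$, so large that the $j$-th
matrix component of $p$ at stage $l$ has rank greater than
$(k-1)r(l,j)$. The $\xi$-component of $p$ at stage $l+1$ then contains
more than $(k-1)R_l\,r(l,j)=\kappa_ls_l$ copies of $\gamma$. By
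(\ref{key}), $y\geq(\kappa_ls_l+1)h_l\geq[z_{l+1}]$.\qed

\begin{theor}\label{main}
For all $1\leq m\leq\infty$ and $2\leq n\leq\infty$ there is a simple,
separable, nonunital $AH$ algebra $A$ such that
$$\sr(A)=m,\qquad\sr(\cor)=n,\qquad\sr(\mul)=\max\{m,n\}.$$
\end{theor}
{\bf Proof.}
The algebra $A$ constructed above is simple by Lemma~\ref{simple}, and
$\sr(A)=m$ by Proposition~\ref{srA}. Lemma~\ref{obs} and
Proposition~\ref{lower} give $\sr(\cor)>k$ for every integer $1\leq
k<n$. Hence $\sr(\cor)\geq n$, and so $\sr(\mul)\geq\max\{m,n\}$. This
finishes the proof if $n=\infty$. If $n<\infty$, the reverse
inequalities follow from Lemma~\ref{traces} and
Proposition~\ref{upper}.\qed

\begin{corol}\label{pairs}
Let $1\leq m,n\leq\infty$, and let $A$ range over the simple,
$\sigma$-unital, nonunital \Cs.
\begin{itemize}
\item[$(a)$] The pair $(m,n)$ occurs as $(\sr(A),\sr(\cor))$ if and
only if $n\geq 2$.
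\item[$(b)$] The pair $(m,n)$ occurs as $(\sr(A),\sr(\mul))$ if and
only if $n\geq\max\{m,2\}$.
\end{itemize}
\end{corol}
{\bf Proof.}
Such an algebra is a nonunital primitive quotient of itself, so
$\sr(\cor)\geq 2$ by Proposition~\ref{inf}. Also, $\sr(\mul)$ is at
least as large as $\sr(A)$ and $\sr(\cor)$. Thus the conditions are
necessary. They are sufficient by Theorem~\ref{main}.\qed

\begin{rema}
{\rm For $m=1$ and $n=2$ all the spaces $X_i$ and $Y_i$ are points,
and $A$ is an $AF$ algebra. For $n\geq 3$ the monoid $V(A)$ is
perforated, so these examples lie outside the class treated in
\cite{id}. Indeed, by simplicity $[z_1]\leq r[w_3]$ for some $r$. Hence
$2^{l-1}[z_l]\leq r[w_3]$ for all $l$, whereas $[z_l]\not\leq[w_3]$ by
Lemma~\ref{obs} with $k=2$.}
\end{rema}

\end{document}
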